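\documentclass[journal,final]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\play}{\mathcal{K}}
\newcommand{\act}{\mathcal{A}}
\newcommand{\game}{\mathfrak{G}}
\newcommand{\dkl}{D_{\textup{KL}}}
\newcommand{\midd}{\,\|\,}
\newcommand{\bigoh}{\mathcal{O}}
\DeclareMathOperator{\ex}{\mathbf{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Short Proof of Exponential Convergence for\\ Power Allocation in Multiple Access Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mertikopoulos, Belmega, Moustakas and Lasaulce showed that the power allocation game on static orthogonal multiple access channels almost surely has a single equilibrium, which the replicator dynamics approach at an exponential rate. We give a short, self-contained proof. By varying one channel gain at a time, we see that almost surely no user is indifferent at equilibrium between a channel he uses and one he does not. This fact yields both uniqueness and the rate, with no graph theory, dimension counting or Taylor estimates.

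The same method treats the authors' general theorem on star-convex potentials. That theorem is false as printed. For twice continuously differentiable potentials, we prove it under a regularity condition which we also show to be necessary.
\end{abstract}

\section{Introduction}

\IEEEPARstart{W}{hen} the transmitters of a wireless network set their powers without a central controller, the outcome is predictable only if \emph{a}) the resulting game has a single equilibrium; \emph{b}) the users can find it from local measurements; and \emph{c}) they find it quickly. For parallel multiple access channels with static gains, the main theorem of Mertikopoulos, Belmega, Moustakas and Lasaulce \cite[Thm.~3]{MBML12} addresses all three points. Almost surely the equilibrium is unique, and its Kullback--Leibler divergence from any interior orbit of the replicator dynamics decays exponentially. Our aim is to prove this theorem more simply.

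The existing proof has two parts. Since the game's potential need not be strictly convex, uniqueness is imported from \cite{MBML11}, where power profiles are represented by multigraphs, equilibrium graphs are shown to be forests, and a dimension count concludes. Cycle arguments of this kind recur in later work on priced channels \cite{DMMP15} and on linear Fisher markets \cite{KLN23}. The rate is then derived from a Taylor estimate of the potential and two lemmas which bound the divergence through the roots of an auxiliary equation along rays \cite[App.~A]{MBML12}. This second part also needs strict complementarity at equilibrium, which is asserted in \cite{MBML12} without proof.

We begin instead with strict complementarity and prove it for \emph{all} equilibria at once: if every gain but one is fixed, it can fail on the remaining link for at most one value of that link's gain (Lemma~\ref{lem:ties}). The device is borrowed from the isolation lemma of Mulmuley, Vazirani and Vazirani \cite{MVV87}. Uniqueness follows because a segment of equilibria would violate strict complementarity at its endpoints (Theorem~\ref{thm:unique}). For the rate, an exact identity replaces the Taylor estimate, and the classical bound of relative entropy by the $\chi^2$-divergence replaces the other two lemmas (Lemma~\ref{lem:rate}). The whole proof of the main theorem (Theorem~\ref{thm:main}) is in Section~\ref{sec:eq.static} and Appendix~\ref{apx:speed}.

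The Lyapunov framework that we keep is not new. Relative entropy was used for the replicator dynamics by Hofbauer, Schuster and Sigmund \cite{HSS79}. Rates are obtained by comparing it with its dissipation in \cite[Prop.~4.9]{ABB04} and, for linear programs, in \cite{MCM24}. The idea of making this comparison linear off the equilibrium's support and quadratic on it is taken from \cite{MBML12}.

In \cite{MBML12}, the main theorem is deduced from a general one which claims exponential convergence for every star-convex potential \cite[Thm.~6]{MBML12}. That claim is false without a further hypothesis, and so is its consequence for fast-fading channels \cite[Thm.~5]{MBML12}. We prove both in exactly the cases where they hold (Theorems~\ref{thm:erg} and~\ref{thm:star}). The missing hypothesis is the regularity condition of Taylor and Jonker \cite{TJ78}, a classical sufficient condition for local stability (see also \cite{San10}). That entropic methods can be slow at the boundary is also known \cite{AIMM22}. We do not revisit the stochastic approximation result \cite[Thm.~4]{MBML12}, which involves no rate.

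\paragraph*{Notational Conventions}
A \emph{link} is a pair $k\alpha$ consisting of a user $k$ and a channel $\alpha$ available to him. We denote it by a single index $i$ when its two ends play no role. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to the Euclidean inner product and norm.

\section{System Model}

We use the model of \cite{MBML12,PBLD09}. There are finite sets $\play$ of users and $\act$ of channels. User $k$ divides a power budget $P_k>0$ among a set $\act_k\subseteq\act$ of at least two channels, so the space of power profiles is
\[
\Delta=\Big\{p:\ p_{k\alpha}\ge0,\ \sum\nolimits_{\alpha\in\act_k}p_{k\alpha}=P_k\text{ for all }k\Big\}.
\]
Channel $\alpha$ has bandwidth $b_\alpha>0$ and noise power $\sigma_\alpha^2>0$, and link $k\alpha$ has gain $g_{k\alpha}\ge0$. The \emph{load} of channel $\alpha$ is
\[
y_\alpha(p)=\sigma_\alpha^2+(Gp)_\alpha,\qquad (Gp)_\alpha=\sum\nolimits_k g_{k\alpha}p_{k\alpha},
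\]
where the sum runs over the users with access to $\alpha$.

\subsection{Static Channels}

In the static game $\game$, the gains are drawn from a continuous distribution and then stay fixed. By ``continuous'' we mean that each gain has a nonatomic conditional law given the others. This covers independent nonatomic gains, as well as any law with a joint density. User $k$ receives the rate
\[
u_k(p)=\sum_{\alpha\in\act_k}b_\alpha\log\bigg(1+\frac{g_{k\alpha}p_{k\alpha}}{\sigma_\alpha^2+\sum_{\ell\ne k}g_{\ell\alpha}p_{\ell\alpha}}\bigg),
\]
which is concave in his own powers. His marginal utilities are
\begin{equation}
\label{eq:v}
v_{k\alpha}(p)=\frac{\partial u_k}{\partial p_{k\alpha}}=\frac{b_\alpha g_{k\alpha}}{y_\alpha(p)},
\end{equation}
so $v=-\nabla\Phi$ for the convex potential
\[
\Phi(p)=-\sum\nolimits_\alpha b_\alpha\log\big(y_\alpha(p)/\sigma_\alpha^2\big).
\]
Note that $\Phi$ is a strictly convex function of the loads. Hence \emph{any two minimizers of $\Phi$ over a convex subset of $\Delta$ have the same loads}: otherwise their midpoint would have lower potential.

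\subsection{Fading Channels}

Under fast Gaussian fading, $g_{k\alpha}=\gamma_{k\alpha}\xi_{k\alpha}$, where the mean gains $\gamma_{k\alpha}>0$ are parameters and the $\xi_{k\alpha}$ are independent exponential variables of mean $1$. The ergodic game $\overline\game$ has payoffs $\overline u_k=\ex[u_k]$ and potential $\overline\Phi=\ex[\Phi]$. The first two derivatives of $\Phi$ on $\Delta$ are bounded by polynomials in the gains, so $\overline\Phi$ is $C^2$ on $\Delta$ and the marginal utilities are $\overline v=\ex[v]=-\nabla\overline\Phi$.

\section{Equilibrium Analysis}

A profile $q\in\Delta$ is a \emph{Nash equilibrium} if no user can raise his payoff by changing only his own powers. Define the \emph{slack} of link $k\alpha$ by
\[
s_{k\alpha}(p)=\max\nolimits_{\beta\in\act_k}v_{k\beta}(p)-v_{k\alpha}(p)\ge0.
\]
The first-order conditions for the users' problems and for the minimization of $\Phi$ over $\Delta$ are the same, namely
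\begin{equation}
\label{eq:kkt}
q_i\,s_i(q)=0\quad\text{for every link }i.
\end{equation}
By concavity of the payoffs and convexity of $\Phi$, they are also sufficient. The equilibria are therefore the minimizers of $\Phi$, and in particular they exist. The same holds in $\overline\game$, with $\overline v$ and $\overline\Phi$ in place of $v$ and $\Phi$.

\begin{definition}
An equilibrium $q$ has a \emph{tie} at link $i$ if $q_i=s_i(q)=0$.
\end{definition}

The absence of ties is what is usually called strict complementarity.

\subsection{Static Channels}
\label{sec:eq.static}

\begin{lemma}
\label{lem:ties}
Almost surely, no equilibrium of $\game$ has a tie.
\end{lemma}

\begin{IEEEproof}
Fix a link $k\alpha$ and all gains other than $g_{k\alpha}$. On the face $\{p\in\Delta:p_{k\alpha}=0\}$, neither the loads nor $\Phi$ involve $g_{k\alpha}$. The minimizers of $\Phi$ over this face thus share a load vector $y^*$ which does not depend on $g_{k\alpha}$.

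An equilibrium with a tie at $k\alpha$ is one of these minimizers. At such an equilibrium, user $k$ attains his largest marginal utility both on $\alpha$ and on some other channel, namely any one that he uses. By \eqref{eq:v},
\[
\frac{b_\alpha g_{k\alpha}}{y^*_\alpha}=\max_{\beta\in\act_k\setminus\{\alpha\}}\frac{b_\beta g_{k\beta}}{y^*_\beta}.
\]
Only one value of $g_{k\alpha}$ satisfies this equation, so a tie at $k\alpha$ has probability zero.\footnote{The event is measurable. The pairs $(g,q)$ which satisfy \eqref{eq:kkt} and have a tie at $k\alpha$ form a closed set, and its projection to the gains is closed because $\Delta$ is compact.} There are finitely many links.
\end{IEEEproof}

\begin{theorem}
\label{thm:unique}
Almost surely, $\game$ has exactly one equilibrium, and this equilibrium has no ties.
\end{theorem}

\begin{IEEEproof}
Suppose that $q\ne q'$ are equilibria. They have the same loads, so the loads and the slacks are constant on the line through them. A link with positive slack carries no power at $q$ or $q'$, and hence none anywhere on this line. By \eqref{eq:kkt}, every point of the line in $\Delta$ is an equilibrium.

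Where the line leaves $\Delta$, some coordinate which is not constant along it vanishes. Being nonconstant, this coordinate has zero slack, so we have found a tie. By Lemma~\ref{lem:ties}, this has probability zero.
\end{IEEEproof}

\subsection{Fading Channels}

Uniqueness is known for the ergodic game \cite[Thm.~2]{MBML12}. We need slightly more.

\begin{theorem}
\label{thm:ergunique}
The Hessian of $\overline\Phi$ is positive definite on $\Delta$, so $\overline\game$ has exactly one equilibrium. For Lebesgue-almost every $\gamma$, this equilibrium has no ties.
\end{theorem}

\begin{IEEEproof}
If $z\ne0$, then $Gz\ne0$ almost surely, and so
\[
\langle z,\nabla^2\overline\Phi(p)z\rangle=\sum\nolimits_\alpha b_\alpha\ex\big[(Gz)_\alpha^2/y_\alpha(p)^2\big]>0.
\]
Now fix all mean gains other than $\gamma_{k\alpha}$. An equilibrium with a tie at $k\alpha$ must be the minimizer $q^*$ of $\overline\Phi$ over the face $p_{k\alpha}=0$, and it must satisfy
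\[
\gamma_{k\alpha}\,b_\alpha\ex\big[\xi_{k\alpha}/y_\alpha(q^*)\big]=\max\nolimits_{\beta\ne\alpha}\overline v_{k\beta}(q^*).
\]
The point $q^*$, the (positive) expectation and the right-hand side do not depend on $\gamma_{k\alpha}$, so only one value of $\gamma_{k\alpha}$ is possible. The exceptional set is closed as before, and Fubini's theorem shows that it is null.
\end{IEEEproof}

\section{Learning Dynamics and Convergence to Equilibrium}

The learning scheme of \cite{MBML12} is the replicator equation driven by the marginal utilities:
\begin{equation}
\label{eq:RD}
\dot p_{k\alpha}=p_{k\alpha}\Big(v_{k\alpha}(p)-P_k^{-1}\sum\nolimits_{\beta\in\act_k}p_{k\beta}v_{k\beta}(p)\Big).
\end{equation}
For any Lipschitz field $v$ on $\Delta$, its orbits exist for all time, remain in $\Delta$ and keep their initial support. Their distance from a profile $q$ is measured by
\[
\dkl(q\midd p)=\sum\nolimits_{i:\,q_i>0}q_i\log(q_i/p_i),
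\]
which controls the norm through Pinsker's inequality:
\begin{equation}
\label{eq:pinsker}
\|p-q\|^2\le2\Big(\sum\nolimits_kP_k\Big)\dkl(q\midd p).
\end{equation}

\subsection{Static Channels}

We can now state the main theorem of \cite{MBML12}. Its proof is completed in Appendix~\ref{apx:speed}.

\begin{theorem}
\label{thm:main}
Almost surely, $\game$ has a unique equilibrium $q$ and the following holds. For every orbit of \eqref{eq:RD} with $h_0=\dkl(q\midd p(0))<\infty$, and in particular for every interior orbit, there is $c>0$ such that
\begin{equation}
\label{eq:exp}
\dkl(q\midd p(t))\le h_0\,e^{-ct}\quad\text{for all }t\ge0.
\end{equation}
Hence $p(t)$ is within $\eps$ of $q$ after a time $\bigoh(\log(1/\eps))$.
\end{theorem}

\begin{remark}
The exponent depends on the orbit only through $h_0$, and Lemma~\ref{lem:rate} makes this dependence explicit. The formula given in \cite{MBML12} for equilibria at a vertex of $\Delta$ is recovered at the end of Appendix~\ref{apx:star}.
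\end{remark}

\begin{remark}
\label{rem:tie}
Uniqueness alone does not give the rate. Take one user and two channels, with unit budget, bandwidths and noise powers, and let $g=(1,1/2)$. The only equilibrium is $q=(1,0)$, where both marginal utilities equal $1/2$. This is a tie, so no interior orbit satisfies \eqref{eq:exp} (Theorem~\ref{thm:star}).
\end{remark}

\subsection{Fading Channels}

Under fast fading, the users follow \eqref{eq:RD} with $\overline v$ in place of $v$. Appendix~\ref{apx:star} gives the following result.

\begin{theorem}
\label{thm:erg}
Let $q$ be the equilibrium of $\overline\game$. Every orbit with $h_0<\infty$ converges to $q$. If $q$ has no ties, as is the case for almost every $\gamma$, each such orbit satisfies \eqref{eq:exp} for some $c>0$. If $q$ has a tie, no interior orbit does.
\end{theorem}

\begin{remark}
The exception is absent from \cite[Thm.~5]{MBML12}, but it does occur. In the system of Remark~\ref{rem:tie}, take $\gamma_1=1$ and $\gamma_2=\ex[\xi/(1+\xi)]$, with $\xi$ exponential of mean $1$. At $q=(1,0)$ both mean marginal utilities equal $\gamma_2$, so $q$ is the equilibrium and it has a tie.
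\end{remark}

\section{Conclusions and Future Directions}

In the static game, multiple equilibria and slow learning can arise only if some equilibrium has a tie, and a tie requires some gain to take a value dictated by the others. Excluding ties therefore proves both halves of the main theorem. The argument does not say how close to a tie a typical system is. A quantitative form of Lemma~\ref{lem:ties} would be a first step towards bounds on the exponent which hold with high probability.

\appendices

\section{Convergence Speed of the Replicator Dynamics}
\label{apx:speed}

Let $v$ be any Lipschitz field on $\Delta$, and let $q$ satisfy \eqref{eq:kkt}. Write $S=\{i:q_i>0\}$ and, for $p\in\Delta$,
\[
z=p-q,\qquad \mu=\sum\nolimits_{i\notin S}p_i,\qquad H=\dkl(q\midd p).
\]
Since $\sum_\alpha q_{k\alpha}=P_k$, an orbit of \eqref{eq:RD} with $h_0<\infty$ satisfies
\begin{equation}
\label{eq:Hdot}
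\dot H=-\sum\nolimits_{i\in S}q_i\,\dot p_i/p_i=-L,\quad\text{where } L=-\langle v(p),z\rangle.
\end{equation}
Each user's entries of $z$ sum to zero, so $-\langle v(q),z\rangle=\langle s(q),z\rangle$. As $s(q)$ vanishes on $S$, we get
\begin{equation}
\label{eq:L}
L=\sum\nolimits_{i\notin S}s_i(q)\,p_i+\langle v(q)-v(p),z\rangle.
\end{equation}

\begin{lemma}
\label{lem:rate}
Suppose that, for some $m>0$,
\begin{equation}
\label{eq:growth}
L\ge m\big(\mu+\|z\|^2\big)\quad\text{on }\Delta.
\end{equation}
Then every orbit with $h_0<\infty$ satisfies \eqref{eq:exp} with $c=m\min\{1,\delta\}$, where $\delta=\min_{i\in S}q_ie^{-1-h_0/q_i}$.
\end{lemma}

\begin{IEEEproof}
By \eqref{eq:Hdot}, $H\le h_0$ along the orbit. Since $p$ and $q$ have the same total mass,
\[
H=\mu+\sum\nolimits_{i\in S}\big[q_i\log(q_i/p_i)-q_i+p_i\big].
\]
The inequalities $1-1/x\le\log x\le x-1$ place the $i$-th bracket between $0$ and $z_i^2/p_i$. By the lower bound, no bracket exceeds $h_0$, so $p_i\ge\delta$ for all $i\in S$. By the upper bound, $H\le\mu+\|z\|^2/\delta\le L/c$. Thus $\dot H\le-cH$, which integrates to \eqref{eq:exp}.
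\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:unique}, we may assume that $q$ is the only equilibrium and that it has no ties. Substituting \eqref{eq:v} in \eqref{eq:L} gives the identity
\[
L=\sum_{i\notin S}s_i(q)\,p_i+\sum_\alpha\frac{b_\alpha\,(Gz)_\alpha^2}{y_\alpha(p)\,y_\alpha(q)}.
\]
As there are no ties, the first sum is at least a positive constant times $\mu$. As the loads are bounded, the second is at least a positive constant times $\|Gz\|^2$.

Now $z$ lies in the closed cone
\[
C=\Big\{w:\ w_i\ge0\text{ for }i\notin S,\ \sum\nolimits_\alpha w_{k\alpha}=0\text{ for all }k\Big\}.
\]
No nonzero $w\in C$ has $Gw=0$, since $q+\theta w$ would then be a second minimizer of $\Phi$ for small $\theta>0$. By compactness, $\|Gw\|$ has a positive minimum $\kappa$ over the unit vectors of $C$, so $\|Gz\|\ge\kappa\|z\|$. Hence \eqref{eq:growth} holds and Lemma~\ref{lem:rate} gives \eqref{eq:exp}. The time estimate follows from \eqref{eq:pinsker}.
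\end{IEEEproof}

\section{Games with Star-Convex Potentials}
\label{apx:star}

Consider any game on $\Delta$ with a potential $F$. We take $F$ to be $C^2$, as is implicit in the use of its Hessian in \cite{MBML12}. A player's marginal utilities agree with his components of $-\nabla F$ up to a term common to all his strategies. That term cancels in \eqref{eq:RD}, so we set $v=-\nabla F$.

Following \cite{MBML12}, call $F$ \emph{star-convex} with respect to $q$ if, for every $p\in\Delta\setminus\{q\}$, the function $f(\theta)=F(q+\theta(p-q))$ is convex and strictly increasing on $[0,1]$. Then $q$ minimizes $F$ and satisfies \eqref{eq:kkt}, so the notation of Appendix~\ref{apx:speed} applies.

Theorem~6 of \cite{MBML12} asserts \eqref{eq:exp} for every star-convex $F$. Two examples with one player and $p=(x,1-x)$ show that more is needed.
\begin{itemize}
\item If $F=x^2/2$, then $q=(0,1)$ and $\dot x=-x^2(1-x)$, so $\frac{d}{dt}x^{-1}\le1$. (Compare \cite[Example~2]{AIMM22}.)
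\item If $F=(x-\frac12)^4$, then $q=(\frac12,\frac12)$ and $\dot x=-4x(1-x)(x-\frac12)^3$, so $\frac{d}{dt}(x-\frac12)^{-2}\le2$.
\end{itemize}
In both cases, nonconstant interior orbits converge only at a polynomial rate. These examples correspond to the vanishing of the two constants $m$ and $r$ of \cite[Lemma~1]{MBML12}, whose positivity the proof there requires. We show that they represent the only obstructions.

\begin{definition}[cf.\ \cite{TJ78,San10}]
Let $M=\nabla^2F(q)$, and let
\[
T=\Big\{w:\ w_i=0\text{ for }i\notin S,\ \sum\nolimits_\alpha w_{k\alpha}=0\text{ for all }k\Big\}.
\]
We call $q$ \emph{regular} if it has no ties and $\langle w,Mw\rangle>0$ for all nonzero $w\in T$.
\end{definition}

\begin{theorem}
\label{thm:star}
Let $F$ be $C^2$ and star-convex with respect to $q$.
\begin{enumerate}
\item[(a)] Every orbit of \eqref{eq:RD} with $h_0<\infty$ converges to $q$.
\item[(b)] If $q$ is regular, every such orbit satisfies \eqref{eq:exp} for some $c>0$, which depends on the orbit only through $h_0$.
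\item[(c)] If $q$ is not regular, some such orbit violates \eqref{eq:exp} for every $c>0$. If $q$ has a tie, all interior orbits do.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}[Proof of (a)]
For $p\ne q$ we have $L=f'(1)\ge f(1)-f(0)>0$, so $H$ is nonincreasing. If its limit were positive, the orbit would stay outside a neighborhood of $q$. There $L$ has a positive lower bound, and \eqref{eq:Hdot} would force $H\to-\infty$. Hence $H\to0$, and $p(t)\to q$ by \eqref{eq:pinsker}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of (b)]
Choose $a>0$ such that $s_i(q)\ge a$ for $i\notin S$ and $\langle w,Mw\rangle\ge a\|w\|^2$ on $T$. Given $z$, move each player's entries outside $S$ onto one of his links in $S$. This produces $w\in T$ with $\|z-w\|\le2\mu=\bigoh(\|z\|)$, so
\[
\langle z,Mz\rangle\ge a\|z\|^2-\bigoh(\mu\|z\|).
\]
As $p\to q$, \eqref{eq:L} therefore gives
\begin{align*}
L&\ge a\mu+\langle z,Mz\rangle-o(\|z\|^2)\\
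&\ge(a-o(1))\big(\mu+\|z\|^2\big).
\end{align*}
Away from $q$, the ratio $L/(\mu+\|z\|^2)$ is continuous and positive. By compactness \eqref{eq:growth} holds, and Lemma~\ref{lem:rate} applies.
\end{IEEEproof}

Part (c) serves only to show that (b) cannot be extended.

\begin{IEEEproof}[Proof of (c)]
Suppose first that $q$ has a tie at $k\alpha$, and pick $\beta$ with $q_{k\beta}>0$. Then $v_{k\alpha}(q)=v_{k\beta}(q)$, so along an interior orbit
\[
\frac{d}{dt}\log\frac{p_{k\alpha}}{p_{k\beta}}=v_{k\alpha}(p)-v_{k\beta}(p)=\bigoh(\|z\|).
\]
Under \eqref{eq:exp}, the right-hand side would be integrable on $[0,\infty)$ by \eqref{eq:pinsker}. This is impossible, because $p_{k\alpha}/p_{k\beta}\to0$.

Suppose next that the form $\langle\cdot,M\cdot\rangle$ is not positive definite on $T$. It is positive semidefinite there since $q$ minimizes $F$, so it has a nonzero null space $T_0\subseteq T$. We use a standard invariant cone argument. Equip $T$ with the Shahshahani inner product $(w,\tilde w)=\sum_{i\in S}w_i\tilde w_i/q_i$ and its norm $|\cdot|$. On an orbit with support $S$ we have $z\in T$, and \eqref{eq:RD} gives
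\[
\sum\nolimits_{i\in S}w_i\dot p_i/p_i=\langle w,v(p)-v(q)\rangle\quad\text{for all }w\in T.
\]
Near $q$, both $\dot p_i$ and $1/p_i-1/q_i$ are $\bigoh(|z|)$, so
\[
(w,\dot z)=-\langle w,Mz\rangle+|w|\,o(|z|).
\]
Write $z=z'+z''$, with $z'\in T_0$ and $z''$ orthogonal to $T_0$ for this inner product. Taking $w=z'$ and $w=z''$ shows that, for some constant $r>0$,
\[
\frac{d}{dt}|z'|^2=o(|z|^2),\qquad\frac{d}{dt}|z''|^2\le-r|z''|^2+o(|z|^2).
\]
Thus, for small $z\ne0$, the difference $|z'|^2-|z''|^2$ has positive derivative whenever it vanishes.

Start from a sufficiently small nonzero $z(0)\in T_0$. Then $z(t)$ stays small by \eqref{eq:pinsker} and the monotonicity of $H$, and it never vanishes because $q$ is a rest point. Hence $|z''|<|z'|$ for all $t$. By (a), it follows that $\frac{d}{dt}\log|z'|^2\to0$. So $|z|\ge|z'|=e^{-o(t)}$, which by \eqref{eq:pinsker} rules out \eqref{eq:exp}.
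\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:erg}]
By Theorem~\ref{thm:ergunique}, $\overline\Phi$ has a positive definite Hessian. It is therefore star-convex with respect to $q$, and $q$ is regular exactly when it has no ties. Now apply Theorem~\ref{thm:star}.
\end{IEEEproof}

Finally, we recover the exponent of \cite{MBML12} for a vertex $q$ without ties, at which each player $k$ uses a single channel $\alpha_k$. Let $0<h_0<\infty$, and put
\[
d_k=\min\nolimits_{\beta\ne\alpha_k}s_{k\beta}(q),\qquad H_k=P_k\log(P_k/p_{k\alpha_k}).
\]
Then $H=\sum_kH_k$, and $0\le H_k\le h_0$ along the orbit. Star-convexity gives
\[
L\ge f'(0)=\sum_{i\notin S}s_i(q)\,p_i\ge\sum_kd_kP_k\big(1-e^{-H_k/P_k}\big).
\]
By concavity, $1-e^{-H_k/P_k}\ge(H_k/h_0)(1-e^{-h_0/P_k})$. So $L\ge cH$, and \eqref{eq:exp} holds with
\[
c=\min\nolimits_k\Big\{d_k\,\frac{P_k}{h_0}\big(1-e^{-h_0/P_k}\big)\Big\}.
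\]

\end{document}
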